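\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Time changes by subcritical and critical GMC]{Convergence of processes time-changed by subcritical and critical Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider symmetric Markov processes that converge, together with their Green's functions, to planar Brownian motion or to the Cauchy process, and time-change each by the Gaussian multiplicative chaos of its own Gaussian field. Ooi proved that the time-changed processes converge in the $L^2$-regime, under a uniform bound on the Green's functions. We prove that, for every subcritical parameter and without this bound, they converge if and only if the chaoses do. We determine the optimal range of parameters under Ooi's bound, and we prove a convergence theorem at the critical parameter. As examples, the Liouville simple random walk on $\Z^2$ converges to Liouville Brownian motion for all $\gamma\in(0,2]$, and Liouville $\alpha$-stable processes converge to the Liouville Cauchy process for all $\gamma\in(0,\sqrt2)$.
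\end{abstract}

\maketitle

\section{Introduction}

Gaussian multiplicative chaos (GMC) gives a meaning to the random measure
\begin{equation}\label{eq:gmc}
\exp\Big(\gamma X(x)-\frac{\gamma^2}{2}\E[X(x)^2]\Big)dx
\end{equation}
when $X$ is a log-correlated Gaussian field on $\R^d$. Kahane \cite{K} showed that it is non-trivial exactly when $\gamma<\sqrt{2d}$; see also \cite{B,S}. At $\gamma=\sqrt{2d}$ a non-trivial measure appears after a renormalization \cite{DRSV,JS,La}. For the massive Gaussian free field on $\R^2$, these are the Liouville measures.

The time change of planar Brownian motion by the Liouville measure is Liouville Brownian motion. It was constructed in \cite{GRV,B2} for $\gamma<2$ (see also \cite{AK}) and in \cite{RV} for $\gamma=2$. Its analogue on the line is the Liouville Cauchy process \cite{Bav}. The simplest lattice model is the Liouville random walk, whose mean holding times are exponentials of the discrete Gaussian free field \cite[Section 16.4]{Bi}. For $\gamma>2$ this walk is trapped near the maxima of the field \cite{CGL}, so $\gamma\le2$ is the range in which Liouville Brownian motion can be expected as its limit.

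Ooi \cite{O} raised the following problem.

\smallskip
\emph{Does the convergence of the processes and of their chaoses force the convergence of the time-changed processes?}
\smallskip

The main theorem of \cite{O} gives a positive answer when the Green's functions satisfy $g^n_\lambda\le C^*g^\infty_\lambda+C$ and $\gamma<\sqrt{d/C^*}$. For the Liouville random walk this means $\gamma<\sqrt2$, and we know of no later improvement. There are several related results. Croydon, Hambly and Kumagai \cite{CHK} treat limits for which points have positive capacity. Noda \cite{No} proves convergence of additive functionals of varying processes, given convergence of heat kernels and uniform decay of potentials. Chen and Yu \cite{CY} approximate Liouville Brownian motion by random walks for all $\gamma<2$. Their holding times come from mollifying the limiting measure, rather than from the Gaussian field of the walk. Random walks on mated-CRT maps are treated in \cite{BeG}.

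In this paper we show that, in the setting of \cite{O}, the answer is positive for all $\gamma<\sqrt{2d}$ with no bound on the Green's functions, and that the converse holds too. Under Ooi's bound we obtain the range $\gamma<\sqrt{2d/C^*}$, which is optimal. We also treat $\gamma=\sqrt{2d}$ for L\'evy processes, and deduce that the critical Liouville random walk converges to critical Liouville Brownian motion.

The difficulty is that convergence of measures says nothing about their energies, which control additive functionals. We use the fact that, for the Gaussian field of a Markov process, the logarithm of the Green's function is dominated by a Cameron--Martin shift of universally bounded norm. This is an abstract form of the familiar fact that $\log\log(1/|z|)$ has finite Dirichlet integral near the origin of $\R^2$. Under the rooted measure, a standard tool for GMC \cite{B,S}, this shift turns a bound on the mass into a bound on the potential. At criticality we combine it with the inequalities of Pitt and Pr\'ekopa in an induction over scales. The passage from energies to additive functionals adapts the classical resolvent approximation \cite[Section 5.1]{FOT}; for a fixed process, compare \cite{NTTU,O2}.

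Section \ref{sec:main} contains the setting and the main results. They are proved in Section \ref{sec:proof}, except for the critical case of the energy estimate, which is postponed to Section \ref{sec:crit}. Section \ref{sec:ex} gives the two examples and proves optimality. Appendix \ref{app:pcaf} concerns positive continuous additive functionals (PCAFs), and Appendix \ref{app:gauss} states the results on Gaussian fields that we quote.

\section{Setting and main results}\label{sec:main}

Fix $d\in\{1,2\}$ and $\lambda>0$, and let $m$ be Lebesgue measure. Let $Z^\infty$ be standard Brownian motion on $\R^2$ if $d=2$, and the Cauchy process on $\R$, with characteristic exponent $|\xi|$, if $d=1$. For $n\in\N$ we are given a state space $E_n$ and a Borel map $i_n:\R^d\to E_n$ of one of two types.
\begin{enumerate}
\item[(A)] $E_n=\R^d$ and $i_n$ is the identity. This also covers $n=\infty$.
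\item[(B)] $E_n\subset\R^d$ is discrete, each \emph{cell} $i_n^{-1}(\{z\})$ has finite positive measure, and $i_n(x)\to x$ for every $x$.
\end{enumerate}
We write $x_n=i_n(x)$ and $m_n=m\circ i_n^{-1}$, and regard functions on $E_n$ as functions on $\R^d$ that are constant on cells. Let $Z^n$ be a recurrent $m_n$-symmetric Hunt process on $E_n$. We assume that it has a symmetric transition density $p^n_t$ with respect to $m_n$ which satisfies the Chapman--Kolmogorov equation. For $n\in\N\cup\{\infty\}$ and $\beta>0$ put
\[
g^n_\beta(x,y)=\int_0^\infty e^{-\beta t}p^n_t(x_n,y_n)\,dt,\qquad G^n_\beta\nu(x)=\int g^n_\beta(x,y)\,\nu(dy),\qquad K^n=\pi g^n_\lambda .
\]
As in \cite{O}, we require $K^n(x,x)<\infty$ for finite $n$. Recall that $K^\infty(x,y)=\log_+(1/|x-y|)+O(1)$.

\begin{definition}
$X^n$ is the centred Gaussian field with covariance $K^n$, independent of $Z^n$. For finite $n$ we take a measurable version and define $\mu^n$ by \eqref{eq:gmc} with $X=X^n$.
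\end{definition}

Let $\mu_\eps$ be the measure \eqref{eq:gmc} for a smooth mollification $X_\eps$ of $X^\infty$ at scale $\eps$. The limits
\begin{equation}\label{eq:limits}
\mu^\infty=\lim_{\eps\to0}\mu_\eps\quad(\gamma<\sqrt{2d}),\qquad \mu'=\lim_{\eps\to0}\sqrt{\log(1/\eps)}\,\mu_\eps\quad(\gamma=\sqrt{2d})
\end{equation}
exist vaguely in probability, are non-atomic and have full support, and $\E\mu^\infty=m$. See \cite{B} for $\mu^\infty$. For $\mu'$, see \cite[Theorem 1.2]{La} and its extension there, based on \cite{JSW}, to kernels with $K(x,y)+\log|x-y|\in H^s_{loc}$ for some $s>d$. In our case this holds for every $s<3d/2$, since the Fourier transform of $K^\infty(0,\cdot)+\log|\cdot|$ is $O(|\xi|^{-2d})$ at infinity.

If $\gamma<\sqrt{2d}$, put $M^n=\mu^n$ for $n\in\N\cup\{\infty\}$. If $\gamma=\sqrt{2d}$, put $M^n=c_n\mu^n$ for given constants $c_n>0$, and $M^\infty=\mu'$. Let $A^n$ be the PCAF of $Z^n$ with Revuz measure $M^n$ (Appendix \ref{app:pcaf}), and let
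\[
\hat Z^n_t=Z^n_{(A^n)^{-1}_t}.
\]
For finite $n$, $A^n_t=\int_0^t\frac{dM^n}{dm}(Z^n_s)ds$ is continuous, strictly increasing and, by recurrence, unbounded. The process $\hat Z^\infty$ is Liouville Brownian motion if $d=2$ and the Liouville Cauchy process if $d=1$.

The following are the two parts of \cite[Assumption 2.5]{O}.

\begin{assumption}\label{ass}
\emph{(1)} For each $x$, $Z^n$ started at $x_n$ converges in law to $Z^\infty$ started at $x$ in the $J_1$-topology on $D[0,\infty)$. Moreover, $g^n_\lambda\to g^\infty_\lambda$ pointwise.

\emph{(2)} There are constants $C^*$ and $C$ such that $g^n_\lambda\le C^*g^\infty_\lambda+C$ on $\R^d\times\R^d$ for all $n$.
\end{assumption}

Together, (1) and (2) force $C^*\ge1$. Our first theorem uses only (1).

\begin{theorem}\label{thm:sub}
Suppose Assumption \ref{ass} (1) holds. Let $\gamma\in(0,\sqrt{2d})$ and $x\in\R^d$. The following are equivalent.
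\begin{enumerate}
\item[(i)] $\{\mu^n(D)\}_n$ is uniformly integrable for every bounded Borel set $D$.
\item[(ii)] $\mu^n\to\mu^\infty$ in law for the vague topology.
\item[(iii)] The law of $\hat Z^n$ under $\PP^{Z^n}_{x_n}\otimes\PP^{X^n}$ converges to that of $\hat Z^\infty$ under $\PP^{Z^\infty}_x\otimes\PP^{X^\infty}$ in the $J_1$-topology.
\end{enumerate}
The convergence is also quenched: under any coupling for which $M^n\to M^\infty$ in probability, the conditional law of $\hat Z^n$ given $M^n$ converges weakly, in probability, to that of $\hat Z^\infty$ given $M^\infty$.
\end{theorem}

\begin{corollary}\label{cor}
Under Assumption \ref{ass} (1) and (2), statement (iii) holds for every $\gamma\in(0,\sqrt{2d/C^*})$. This range is optimal: for each $d\in\{1,2\}$ and $C^*>1$, there is a sequence satisfying (1) and (2) for which (iii) fails for every $\gamma\in[\sqrt{2d/C^*},\sqrt{2d})$.
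\end{corollary}

\begin{theorem}\label{thm:crit}
Let $\gamma=\sqrt{2d}$, and suppose Assumption \ref{ass} (1) and (2) hold with $C^*=1$. Suppose that each $Z^n$ is a L\'evy process, either on $\R^d$ or on $\eps_n\Z^d$ with $i_n(x)=\eps_n\lfloor x/\eps_n\rfloor$ and $\eps_n\to0$. If $c_n\mu^n\to\mu'$ in law, then $\mu'$ almost surely charges no polar set, and both (iii) and the quenched convergence of Theorem \ref{thm:sub} hold for every $x\in\R^d$.
\end{theorem}

\begin{remark}
For the simple random walk we verify the hypothesis $c_n\mu^n\to\mu'$ in Section \ref{sec:rw}, so that result is unconditional. We do not prove that suitable constants $c_n$ exist for every sequence of L\'evy processes in Theorem \ref{thm:crit}, nor for the stable processes of Section \ref{sec:stable}.
\end{remark}

\section{Proof of the main results}\label{sec:proof}

Assumption \ref{ass} (1) is in force from now on. We write $\langle\nu,f\rangle=\int f\,d\nu$ and $\|\nu\|$ for the total variation norm. Constants $C$ may vary but never depend on $n$.

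\subsection{Convergence of Green's functions and of GMC}

\begin{lemma}\label{lem:green}
Let $\beta\ge\lambda$. Then $g^n_\beta(\cdot,y)\to g^\infty_\beta(\cdot,y)$ in $L^1(m)$ for every $y$, and $G^n_\beta\to G^\infty_\beta$ strongly on $L^1(m)$ and on $L^2(m)$.
\end{lemma}

\begin{proof}
Each $g^n_\beta(\cdot,y)$ has integral $1/\beta$. For $\beta=\lambda$ the first claim is therefore Scheff\'e's lemma, and strong convergence on $L^1$ follows by dominated convergence. The Neumann series of the resolvent extends strong convergence from any $\beta_0$ to $(0,2\beta_0)$, hence to all $\beta$. Since $\beta G^n_\beta$ is also a contraction on $L^\infty$, it holds on $L^2$. Finally, $g^n_\beta(\cdot,y)=g^n_\lambda(\cdot,y)-(\beta-\lambda)G^n_\beta[g^n_\lambda(\cdot,y)]$.
\end{proof}

\begin{lemma}\label{lem:ui}
Statements (i) and (ii) of Theorem \ref{thm:sub} are equivalent.
\end{lemma}

\begin{proof}
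Non-negative random variables that converge in law, and whose means converge to the finite mean of the limit, are uniformly integrable. So (ii) implies (i). For the converse we use Shamov's theorem (G4), as in \cite[Theorem 3.2]{O}. Realize $X^n$ by applying $Y_n=(\pi G^n_\lambda)^{1/2}$ to one white noise on $\R^d$. By Lemma \ref{lem:green} and polynomial approximation of the square root, $Y_n\to Y_\infty$ strongly on $L^2(m)$. Also $K^n\to K^\infty$ pointwise. Thus (G4) applies on every bounded set.
\end{proof}

We now treat two regimes together. In regime (S), $\gamma<\sqrt{2d}$ and (ii) holds. In regime (C), the hypotheses of Theorem \ref{thm:crit} hold. In both, $M^n\to M^\infty$ in law, so $\{M^n(D)\}_n$ is tight for bounded $D$.

\begin{lemma}\label{lem:ac}
For each bounded Borel set $D$ there is an increasing function $\omega$, with $\omega(0+)=0$, such that for all $n\in\N\cup\{\infty\}$ and all deterministic $\varphi\ge0$ supported in $D$,
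\[
\E[1\wedge\langle M^n,\varphi\rangle]\le\omega(\|\varphi\|_{L^1}).
\]
\end{lemma}

\begin{proof}
In (S) this follows from $\E M^n=m$. In (C) we may replace $\varphi$ by its cell averages. The law of $\langle M^n,\varphi(\cdot-v)\rangle$ does not depend on $v\in E_n$. The $m_n$-average of $\varphi(\cdot-v)$ over $v\in E_n\cap[0,1)^d$ is at most $\|\varphi\|_{L^1}\one_{D'}$, for a bounded set $D'$ depending only on $D$. By concavity of $1\wedge s$, we can take $\omega(s)=\sup_n\E[1\wedge sM^n(D')]$.
\end{proof}

\subsection{An energy estimate}\label{sec:energy}

In this subsection $n$ is finite, and we often omit it. Let $H$ be the Cameron--Martin space of $X$, that is, the Hilbert space with reproducing kernel $K$.

\begin{lemma}\label{lem:trunc}
For $y\in\R^d$ and $k>0$, the function $h_{y,k}=K(y,\cdot)\wedge k$ belongs to $H$, and
\[
(h_{y,k},h_{y',k})_H\le K(y,y')\wedge k .
\]
In particular, $\|h_{y,k}\|_H^2\le k$.
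\end{lemma}

\begin{proof}
The function $f=h_{y,k}$ is bounded and $\lambda$-excessive. Put $\rho_\beta=\pi^{-1}\beta(f-\beta G_{\lambda+\beta}f)\ge0$. By the resolvent equation, $K\rho_\beta=\beta G_{\lambda+\beta}f$, which increases to $f$ as $\beta\to\infty$. Since $K\rho_\beta\le K(y,\cdot)$,
\[
\|K\rho_\beta\|_H^2=\int\rho_\beta\,K\rho_\beta\,dm\le\int\rho_\beta\,K(y,\cdot)\,dm=K\rho_\beta(y)\le k .
\]
Hence $f\in H$ and $K\rho_\beta\to f$ weakly in $H$. For non-negative $v\in H$ we obtain $(f,v)_H=\lim\int\rho_\beta v\,dm\ge0$. Taking $v=K(y',\cdot)-h_{y',k}$ gives $(f,h_{y',k})_H\le f(y')$.
\end{proof}

The next proposition is the key estimate.

\begin{proposition}\label{prop:energy}
Let $D$ be a bounded Borel set and $N_n=\one_DM^n$. In both regimes,
\[
\lim_{\beta\to\infty}\ \sup_{n\in\N}\ \E\Big[1\wedge\int(1\wedge G^n_\beta N_n)\,dN_n\Big]=0 .
\]
\end{proposition}

Write $N=N_n$ and $J=\int(1\wedge G_\beta N)\,dN$. For $y\in D$ put
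\[
u=K(y,\cdot),\qquad N^y=e^{\gamma^2u}N .
\]
Thus $N^y$ is the measure $N$ computed for the shifted field $X+\gamma u$. With $c_n=1$ in (S), the Cameron--Martin formula gives, for measurable $\Phi\ge0$,
\begin{equation}\label{eq:root}
\E\int\Phi(y,N)\,N(dy)=c_n\int_D\E\,\Phi(y,N^y)\,dy .
\end{equation}
Since $g_\beta(y,\cdot)\le u$ for $\beta\ge\lambda$, we have for every $k>0$
\begin{equation}\label{eq:split}
G_\beta N^y(y)\le\int_{\{u>k\}}u\,dN^y+e^{\gamma^2k}G_\beta N(y).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:energy} in regime (S)]
Let $h=\frac2\gamma\sum_{j\ge0}2^{-j}h_{y,2^j}$. By Lemma \ref{lem:trunc}, $\|h\|_H\le\frac2\gamma\sum_j2^{-j/2}\le7/\gamma$. At any point, $\gamma h/2$ is at least the number of $j\ge0$ with $2^j\le u$. Hence $e^{\gamma h}\ge u^2$, and
\[
\int_{\{u>k\}}u\,dN^y\le k^{-1}\|e^{\gamma h}N^y\| .
\]
Now $e^{\gamma h}N^y$ is the measure $N^y$ computed for $X+h$. So \eqref{eq:cm} gives
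\[
\PP\big(\|e^{\gamma h}N^y\|>\sqrt k\big)\le C\,\PP\big(\|N^y\|>\sqrt k\big)^{1/2},
\]
with $C$ depending only on $\gamma$. Also $\E G_\beta N(y)\le1/\beta$. Insert these bounds in \eqref{eq:split}, integrate over $y$, and use the Cauchy--Schwarz inequality and \eqref{eq:root}. We obtain
\[
\E J\le m(D)\big(k^{-1/2}+e^{\gamma^2k}/\beta\big)+C\,m(D)^{1/2}\,\E\big[\|N\|\,;\,\|N\|>\sqrt k\big]^{1/2}.
\]
Let $\beta\to\infty$ and then $k\to\infty$. The last term vanishes uniformly in $n$ by Lemma \ref{lem:ui}.
\end{proof}

Regime (C) is treated in Section \ref{sec:crit}.

\subsection{Convergence of PCAFs}

Fix $x$. By Skorokhod's representation theorem, we may couple the measures so that $M^n\to M^\infty$ in probability. We take any such coupling. On an independent probability space we realize $Z^n$, started at $x_n$, so that $Z^n\to Z^\infty$ almost surely.

\begin{proposition}\label{prop:pcaf}
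In both regimes, $M^\infty$ almost surely charges no polar set, and $A^n\to A^\infty$ locally uniformly, in probability.
\end{proposition}

\begin{proof}
It suffices to show that every subsequence has a further subsequence along which the claim holds. Fix $\chi\in C_c(\R^d)$ with $0\le\chi\le1$, and now put $N_n=\chi M^n$. For integers $\beta>\lambda$ let
\[
J^n_\beta=\int(1\wedge G^n_\beta N_n)\,dN_n,\qquad R^n_\beta=\int\|g^n_\beta(\cdot,y)-g^\infty_\beta(\cdot,y)\|_{L^1}\,N_n(dy).
\]
The integrand of $R^n_\beta$ is bounded and tends to $0$ pointwise, so $R^n_\beta\to0$ in probability by Lemma \ref{lem:ac}. Passing to a subsequence, we assume that almost surely $N_n\to N_\infty$ weakly and $R^n_\beta\to0$ for all $\beta$. Define $J^\infty_\beta=\liminf_nJ^n_\beta$ and $R^\infty_\beta=0$. By Proposition \ref{prop:energy} and Fatou's lemma, $J^\infty_\beta\downarrow0$ almost surely as $\beta\to\infty$.

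\smallskip
\emph{Step 1: a part of small energy.} We claim that for each $n\in\N\cup\{\infty\}$ there is a measure $\nu_n\le N_n$ with
\begin{equation}\label{eq:good}
\|N_n-\nu_n\|+\langle\nu_n,G^n_\beta\nu_n\rangle\le J^n_\beta .
\end{equation}
For finite $n$, restrict $N_n$ to $\{G^n_\beta N_n\le1\}$. For $n=\infty$, let $\nu_\infty$ be a weak limit of $\nu_n$ along a subsequence that realizes $J^\infty_\beta$. Then $\nu_\infty\le N_\infty$ and $\|N_n-\nu_n\|\to\|N_\infty-\nu_\infty\|$ along it. Let $f=\nu_\infty*\eta*\eta$, with $\eta$ a symmetric mollifier. Since $R^n_\beta\to0$, we can pass to the limit in
\[
\langle\nu_n,G^n_\beta f\rangle^2\le\langle\nu_n,G^n_\beta\nu_n\rangle\,\langle fm,G^n_\beta f\rangle .
\]
The Fourier transform shows that $\langle fm,G^\infty_\beta f\rangle\le\langle\nu_\infty,G^\infty_\beta f\rangle$. Hence $\langle\nu_\infty,G^\infty_\beta f\rangle\le\liminf\langle\nu_n,G^n_\beta\nu_n\rangle$. Shrinking $\eta$ and using Fatou's lemma proves \eqref{eq:good}.

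Measures of finite energy charge no polar set. Since $J^\infty_\beta\to0$, the same is true of $N_\infty$, and hence of $M^\infty$.

\smallskip
\emph{Step 2: smoothing.} Fix $q\ge\lambda$ and write $L(\nu)=\int_0^\infty e^{-qt}dA^\nu_t$, as in Appendix \ref{app:pcaf}. For $\beta>q$ choose a smooth compactly supported probability density $k_\beta$ with $\|k_\beta-\beta g^\infty_\beta(0,\cdot)\|_{L^1}\le1/\beta$. Put
\[
N_n'=(k_\beta*N_n)m,\qquad\Delta=L(N_n)-L(N_n').
\]
We show that
\begin{equation}\label{eq:smooth}
\lim_{\beta\to\infty}\limsup_{n\to\infty}\E[1\wedge|\Delta|]=0,\qquad\text{and}\qquad\lim_{\beta\to\infty}\E[1\wedge|\Delta|]=0\ \text{ for }n=\infty .
\end{equation}

Fix $n\in\N\cup\{\infty\}$ and the realization of the measures. Let $\nu=\nu_n$ and $\nu'=(\beta-q)(G^n_\beta\nu)m$. Write $\Delta=\Delta_1+\Delta_2$, where $\Delta_2=L(\nu)-L(\nu')$. The resolvent equation gives $G^n_q(\nu-\nu')=G^n_\beta\nu$. So \eqref{eq:revuz} and \eqref{eq:good} yield
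\[
q\,\E_m[\Delta_2^2]=\langle\nu-\nu',G^n_\beta\nu\rangle\le J^n_\beta .
\]
Comparing $\nu'$ successively with $\beta(G^n_\beta\nu)m$, $\beta(G^n_\beta N_n)m$, $\beta(G^\infty_\beta N_n)m$ and $N_n'$, we also get
\[
q\,\E_m|\Delta_1|\le\|N_n-\nu\|+\|\nu'-N_n'\|\le2J^n_\beta+(q+1)\|N_n\|/\beta+\beta R^n_\beta .
\]

To pass to the starting point $x_n$, apply the Markov property at an independent exponential time of rate $\kappa\ge\lambda$. The PCAF of a measure $\sigma$ has mean $G^n_\kappa\sigma(x)$ at that time. The position has density $\kappa g^n_\kappa(x,\cdot)\le\kappa g^n_\lambda(x,\cdot)$. Splitting this density at a level $\ell$ gives
\begin{align*}
\E^{Z^n}_{x_n}[1\wedge|\Delta|]\le{}&G^n_\kappa N_n(x)+G^n_\kappa N_n'(x)+\int\big(\kappa g^n_\lambda(x,z)-\ell\big)_+dz\\
&+\ell\,\E_m|\Delta_1|+\big(\ell\,\E_m[\Delta_2^2]\big)^{1/2}.
\end{align*}
Each of the first two terms is the $M^n$-integral of a deterministic function that is supported in $\operatorname{supp}\chi$ and has $L^1$-norm at most $1/\kappa$. So Lemma \ref{lem:ac} applies to them, uniformly in $n$ and $\beta$. The third term tends to $0$ as $\ell\to\infty$, uniformly in $n$, by Lemma \ref{lem:green}. Truncate each term at $1$ and average over the measures. Letting $n$, $\beta$, $\ell$ and $\kappa$ tend to infinity, in this order, proves \eqref{eq:smooth}. The case $n=\infty$ also shows that $A^\infty$ has a version that is jointly measurable in $(M^\infty,Z^\infty)$.

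\smallskip
\emph{Step 3: the smoothed functionals.} Fix $\beta$ and put $f_n=k_\beta*N_n$. Almost surely, the $f_n$ are uniformly bounded and uniformly Lipschitz, and $f_n\to f_\infty$ uniformly. By definition $L(N_n')=\int e^{-qt}\bar f_n(Z^n_t)dt$, where $\bar f_n$ is the cell average of $f_n$. Moreover,
\[
\E^{Z^n}_{x_n}\int_0^\infty e^{-qt}|\bar f_n-f_n|(Z^n_t)\,dt\le C_\beta\|N_n\|\int g^n_\lambda(x,z)\,(1\wedge|z-z_n|)\,dz\longrightarrow0
\]
by Lemma \ref{lem:green}. Since $Z^n_t\to Z^\infty_t$ for almost every $t$, it follows that $L(N_n')\to L(N_\infty')$ in probability. Together with \eqref{eq:smooth}, this gives $L(N_n)\to L(N_\infty)$ in probability for every $q\ge\lambda$.

\smallskip
\emph{Step 4: conclusion.} Along a subsequence, the last convergence is almost sure for all $q\in\{\lambda,\lambda+1,\dots\}$. The images of $e^{-\lambda t}dA^{N_n}_t$ under $t\mapsto e^{-t}$ are finite measures on $[0,1]$ whose moments converge, so they converge weakly. The limit has no atoms, and therefore $A^{N_n}\to A^{N_\infty}$ locally uniformly.

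It remains to remove $\chi$. Suppose $\chi=1$ on a large ball. In (S),
\[
\E[A^n_T-A^{N_n}_T]\le e^{\lambda T}\int(1-\chi(y))\,g^n_\lambda(x,y)\,dy .
\]
In (C), $A^n=A^{N_n}$ until $Z^n$ leaves a slightly smaller ball. In either case the difference on $[0,T]$ tends to $0$ in probability as the ball grows, uniformly in $n\in\N\cup\{\infty\}$.
\end{proof}

\subsection{Convergence of the time-changed processes}

\begin{proof}[Proof of Theorem \ref{thm:crit}, and of (ii)$\Rightarrow$(iii) and the quenched claim in Theorem \ref{thm:sub}]
By Lemma \ref{lem:incr}, $A^\infty$ is a homeomorphism of $[0,\infty)$. So Proposition \ref{prop:pcaf} gives $(A^n)^{-1}\to(A^\infty)^{-1}$ locally uniformly, in probability. Composition is $J_1$-continuous at pairs whose inner function is continuous and strictly increasing \cite[Theorem 13.2.2]{W}. Hence $\hat Z^n\to\hat Z^\infty$ in probability on the product space. This gives (iii), and conditioning on the measures gives the quenched convergence.
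\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i) in Theorem \ref{thm:sub}]
Let $\tau^n$ be the first time that $|Z^n_t-x|>R$. The corresponding time for $\hat Z^n$ is $A^n_{\tau^n}$. For all but countably many $R$, this exit time is a $J_1$-continuous functional, almost surely under the laws of both $Z^\infty$ and $\hat Z^\infty$; see \cite[Section VI.2]{JaS}. For such $R$, we have $\tau^n\to\tau^\infty$ and $A^n_{\tau^n}\to A^\infty_{\tau^\infty}$ in law.

By \eqref{eq:revuz}, the strong Markov property and $\E\mu^\infty=m$,
\[
\E\int_0^{\tau^\infty}e^{-qt}dA^\infty_t=q^{-1}\big(1-\E e^{-q\tau^\infty}\big).
\]
Letting $q\to0$ gives $\E A^\infty_{\tau^\infty}=\E\tau^\infty<\infty$. Choose $T_n\to\infty$ so slowly that $\sigma_n=\tau^n\wedge T_n$ satisfies $\E\sigma_n\to\E\tau^\infty$. Then $A^n_{\sigma_n}\to A^\infty_{\tau^\infty}$ in law, and $\E A^n_{\sigma_n}=\E\sigma_n$ converges to the mean of the limit. Thus $\{A^n_{\sigma_n}\}_n$ is uniformly integrable. Next,
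\[
\int_0^\infty e^{-\lambda t}dA^n_t\le A^n_{\sigma_n}+\int_{\sigma_n}^\infty e^{-\lambda t}dA^n_t .
\]
The mean of the last term converges to $\lambda^{-1}\E e^{-\lambda\tau^\infty}$, which is arbitrarily small for large $R$. So the left side is uniformly integrable. The same is true of its conditional expectation given $X^n$, which is $G^n_\lambda\mu^n(x)$. By Lemma \ref{lem:green}, $\E|G^n_\lambda\mu^n(x)-G^\infty_\lambda\mu^n(x)|\to0$. Since $g^\infty_\lambda(x,\cdot)$ is bounded below by a positive constant on each bounded set, (i) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Under (1) and (2), statement (ii) holds for $\gamma<\sqrt{2d/C^*}$ by \cite[Theorem 3.2]{O}. (Kahane's inequality compares $\mu^n$ with the GMC of parameter $\gamma\sqrt{C^*}$, which gives (i).) Now apply Theorem \ref{thm:sub}. Optimality is proved in Section \ref{sec:sharp}.
\end{proof}

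\section{Proof of the energy estimate in the critical regime}\label{sec:crit}

We work in regime (C), with the notation of Section \ref{sec:energy}. Here $c_n$ may diverge, so we weight \eqref{eq:root} by $e^{-\|N\|}$. Fix $n\in\N$ and $y\in D$. For bounded measurable $w\ge0$ on $D$, let
\[
F(w)=-\log\E\exp\Big(-\int w\,dN^y\Big).
\]
The functional $F$ is non-negative and increasing, and it has the following properties.
\begin{enumerate}
\item[(F1)] $F(w+w')\le F(w)+F(w')$, by Pitt's inequality (G2), since $K\ge0$.
\item[(F2)] $v\mapsto F(e^vw)$ is convex on bounded functions $v$, by Pr\'ekopa's theorem (G3).
\item[(F3)] $F(e^{\gamma h}w)\le2F(w)+\|h\|_H^2$ for $h\in H$, by \eqref{eq:cm} for the shift $-h$.
\end{enumerate}
Put $D_j=\{z\in D:u(z)>2^j\}$ for $j\ge0$. Since $u\le K^n(0,0)$, these sets are empty for large $j$. Constants below do not depend on $n$ or $y$.

\begin{lemma}\label{lem:outer}
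$F(\one_{D\setminus D_j})\le C(j+1)$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Let $k=2^j$ and $Q=[0,1)^d$. Choose $R$ such that $D\subset B(y_n,R)$ for all $y\in D$ and all $n$. By translation invariance,
\[
W=\E\exp\Big(-\int_{B(z_n,R)}e^{\gamma^2h_{z,k}}\,dM^n\Big)
\]
does not depend on $z\in\R^d$. Taking $z=y$ shows that $e^{-F(\one_{D\setminus D_j})}\ge W$. Let $D'$ be a bounded set containing $B(z_n,R)$ for all $z\in Q$ and all $n$. Apply the Cameron--Martin formula to the shift $\gamma h_{z,k}$ and integrate over $z\in Q$. This gives
\[
W\ge\E\big[Ve^{-M^n(D')}\big],\qquad V=\int_Q\exp\Big(\gamma I(h_{z,k})-\frac{\gamma^2}2\|h_{z,k}\|_H^2\Big)dz,
\]
where $I(h)$ is the Gaussian variable associated with $h$.

By Lemma \ref{lem:trunc} and Assumption \ref{ass} (2) with $C^*=1$, the field $z\mapsto I(h_{z,k})$ has covariance at most
\[
K^n(z,z')\wedge k\le\log\frac1{|z-z'|\vee e^{-k}}+C\qquad(z,z'\in Q).
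\]
This is at most the covariance of the mollified field $X_{e^{-k}}$ plus a constant. So Kahane's inequality (G1) gives
\[
\E e^{-\sqrt kV}\le\E\exp\big(-\zeta\sqrt k\,\mu_{e^{-k}}(Q)\big),
\]
where $\zeta$ is an independent log-normal variable with a fixed law. By \eqref{eq:limits}, the right side is at most $1-3p$ for some $p>0$ independent of $j$. Since $1-e^{-s}\le p+\one_{\{s\ge p\}}$, we obtain $\PP(\sqrt kV\ge p)\ge2p$. Choose $\ell$ with $\sup_n\PP(M^n(D')>\ell)\le p$. Then $W\ge p^2e^{-\ell}k^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:inner}
For all sufficiently large $l$,
\[
F(1+u\one_{D_l})-F(1)\le C\sum_{j\ge l}(j+2)^22^{-j/2}.
\]
\end{lemma}

\begin{proof}
Let $t_j=2^{j/2}$ and $h=\gamma^{-1}t_j2^{-j}h_{y,2^j}$. Then $h\ge0$, $\gamma h=t_j$ on $D_j$, and $\|h\|_H\le1/\gamma$ by Lemma \ref{lem:trunc}. So (F3) and Lemma \ref{lem:outer} give
\begin{equation}\label{eq:annulus}
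F(e^{t_j}\one_{D_j\setminus D_{j+1}})\le F(e^{\gamma h}\one_{D\setminus D_{j+1}})\le C(j+1).
\end{equation}
Define $\delta_j=\big(F(e^{t_j}\one_{D_j})-F(\one_{D_j})\big)/t_j$. By (F1), \eqref{eq:annulus} and monotonicity,
\[
\delta_j\le\frac{C(j+1)}{t_j}+\frac{F(e^{t_j}\one_{D_{j+1}})-F(\one_{D_{j+1}})}{t_j}\le\frac{C(j+1)}{t_j}+\delta_{j+1}.
\]
The second inequality uses (F2) and $t_j\le t_{j+1}$. Since $\delta_j=0$ for large $j$, summation gives $t_j\delta_j\le C(j+1)$. By (F1) and Lemma \ref{lem:outer} again,
\begin{equation}\label{eq:onescale}
F\big(\exp(t_j\one_{D_j})\big)-F(1)\le F(\one_{D\setminus D_j})+t_j\delta_j\le C(j+1).
\end{equation}

Let $a_j=(j+2)/t_j$, and take $l$ so large that $\sum_{j\ge l}a_j\le1$. The function $v=\sum_{j\ge l}a_jt_j\one_{D_j}$ is a convex combination of $0$ and the functions $t_j\one_{D_j}$. On $D_j\setminus D_{j+1}$ with $j\ge l$, we have $e^v\ge e^{j+2}\ge1+u$. Hence $e^v\ge1+u\one_{D_l}$. By (F2) and \eqref{eq:onescale}, $F(e^v)-F(1)\le C\sum_{j\ge l}a_j(j+1)$.
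\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy} in regime (C)]
Let $\E^*_y$ denote expectation under the probability measure proportional to $e^{-\|N^y\|}d\PP$. By \eqref{eq:root},
\[
c_n\int_D\E e^{-\|N^y\|}\,dy=\E\big[\|N\|e^{-\|N\|}\big]\le1 .
\]
Using \eqref{eq:root} once more, we get
\[
\E[e^{-\|N\|}J]\le\sup_{y\in D}\E^*_y\big[1\wedge G_\beta N^y(y)\big].
\]
Apply \eqref{eq:split} with $k=2^l$. Since $1\wedge s\le2(1-e^{-s})\le2s$, the first term contributes at most
\[
2\,\E^*_y\Big[1-\exp\Big(-\int_{D_l}u\,dN^y\Big)\Big]\le2\big(F(1+u\one_{D_l})-F(1)\big).
\]
The second term of \eqref{eq:split} is increasing in the field, while $e^{-\|N^y\|}$ is decreasing. By (G2) and Lemma \ref{lem:ac}, it contributes at most
\[
\E\big[1\wedge e^{\gamma^2k}G_\beta N(y)\big]\le\omega(e^{\gamma^2k}/\beta).
\]
Let $\beta\to\infty$ and then $l\to\infty$. Lemma \ref{lem:inner} gives $\sup_n\E[e^{-\|N\|}J]\to0$. The proposition follows because $\{\|N_n\|\}_n$ is tight.
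\end{proof}

\section{Examples}\label{sec:ex}

Symmetric L\'evy processes converge in the $J_1$-topology when their exponents converge. So in the examples only the Green's functions need to be checked.

\subsection{Liouville $\alpha$-stable processes on $\R$}\label{sec:stable}

Let $d=1$, and let $Z^n$ have exponent $|\xi|^{\alpha_n}$, where $\alpha_n\in(1,2)$ and $\alpha_n\to1$. The following theorem was proved in \cite{O} for $\gamma<1$.

\begin{theorem}
For every $\gamma\in(0,\sqrt2)$ and every starting point, $\hat Z^n$ converges in law to the Liouville Cauchy process in the $J_1$-topology.
\end{theorem}

\begin{proof}
We have $K^n(0,x)=\int_0^\infty\cos(\xi x)(\lambda+\xi^{\alpha_n})^{-1}d\xi$. For $T\ge1$ and $x\ne0$, the second mean value theorem bounds the integral over $[T,\infty)$ by $2/(T|x|)$ in absolute value. This gives pointwise convergence off the diagonal, and Fatou's lemma gives it on the diagonal. Taking $T=1\vee|x|^{-1}$ gives $K^n(0,x)\le\log_+(1/|x|)+\lambda^{-1}+2$. So Corollary \ref{cor} applies with $C^*=1$.
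\end{proof}

\subsection{Liouville simple random walks on $\Z^2$}\label{sec:rw}

Let $d=2$, $\eps=\eps_n\in(0,1)$ with $\eps_n\to0$, and $i_n(x)=\eps\lfloor x/\eps\rfloor$. Let $Z^n$ be the walk on $\eps\Z^2$ that jumps to each neighbour at rate $1/(2\eps^2)$, so that the limit is standard Brownian motion. Then $X^n$ is the massive discrete Gaussian free field. The chain $\hat Z^n$ is the simple random walk with exponential holding times of mean
\[
\frac{c_n\eps^2}{2}\exp\Big(\gamma X^n(z)-\frac{\gamma^2}2\E[X^n(z)^2]\Big)
\]
at $z$. We take $c_n=1$ for $\gamma<2$ and $c_n=\sqrt{\log(1/\eps_n)}$ for $\gamma=2$.

\begin{theorem}
For every $\gamma\in(0,2]$ and every starting point, $\hat Z^n$ converges in law to Liouville Brownian motion with parameter $\gamma$, locally uniformly. The quenched convergence of Theorem \ref{thm:sub} also holds.
\end{theorem}

\begin{proof}
We have $p^n_t\le\eps^{-2}$. The local central limit theorem \cite[Chapter 2]{LL} gives $|p^n_t-p^\infty_t|\le C\eps^2/t^2$ on the lattice for $t\ge\eps^2$. Integrating in $t$, we obtain, uniformly in $x$, $y$ and $n$,
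\begin{equation}\label{eq:rwgreen}
K^n(x,y)=\log_+\frac1{|x-y|\vee\eps}+O(1).
\end{equation}
If $|x-y|\ge r>0$ and $t\le\eps$, then the fourth moment of the walk gives $p^n_t(x_n,y_n)\le C_r\eps^{-2}(t^2+t\eps^2)\le C_r$ for large $n$. Splitting the time integral at $t=\eps$ shows that $K^n\to K^\infty$ uniformly on $\{|x-y|\ge r\}$. So Assumption \ref{ass} holds with $C^*=1$, and Corollary \ref{cor} and Theorem \ref{thm:sub} settle the case $\gamma<2$.

For $\gamma=2$ it remains to show that $c_n\mu^n\to\mu'$ in law. Fix a non-negative $f\in C_c(\R^2)$. Mollify the piecewise constant field $X^n$ at scale $\eps^2$. This changes it only on a subset of $\operatorname{supp}f$ of measure $O(\eps)$. So it changes $c_n\langle\mu^n,f\rangle$ by $O(c_n\eps)$ in $L^1$. The new field is smooth. Its covariance still satisfies \eqref{eq:rwgreen} and converges uniformly off the diagonal, and the covariance of $X_{\eps_n}$ has the same two properties. The theorem of Junnila and Saksman (G5), with $\rho_n=c_nfm$, and \eqref{eq:limits} now give $c_n\langle\mu^n,f\rangle\to\langle\mu',f\rangle$ in law. Hence Theorem \ref{thm:crit} applies. Since the limit is continuous, $J_1$-convergence is locally uniform convergence.
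\end{proof}

\subsection{Optimality of the range in Corollary \ref{cor}}\label{sec:sharp}

Fix $C^*>1$. Let $Z^n$ be as in Section \ref{sec:stable} if $d=1$, and as in Section \ref{sec:rw} if $d=2$. In both cases $p^n_s\le C/(s\wedge1)$, and $p^n_s(x_n,y_n)\to p^\infty_s(x,y)$ uniformly in $x$, $y$ and $s\ge\delta$, for each $\delta>0$. We slow these processes down at small scales. For an independent unit-rate Poisson process $\Pi$ and $r\ge1$, let
\[
S^r_t=\frac t{C^*}+\Big(1-\frac1{C^*}\Big)\frac{\Pi_{rt}}r,\qquad Z^{n,r}_t=Z^n_{S^r_t}.
\]
The process $Z^{n,r}$ is a symmetric L\'evy process. It is recurrent, because its exponent is at most that of $Z^n$. Since $S^r$ has drift $1/C^*$, its $\lambda$-potential measure has a density $v_r\le C^*$, of total mass $1/\lambda$. Therefore
\[
g^{n,r}_\lambda=\int_0^\infty p^n_s\,v_r(s)\,ds\le C^*\int_0^1p^n_s\,ds+C\le C^*g^n_\lambda+C\le C^*g^\infty_\lambda+C ,
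\]
which is Assumption \ref{ass} (2).

As $r\to\infty$, $S^r_t\to t$ and $v_r(s)ds\to e^{-\lambda s}ds$ weakly. For $x\neq y$, the convergence of $g^n_\lambda(x,y)$ implies that $\limsup_n\int_0^\delta p^n_s(x_n,y_n)ds\to0$ as $\delta\to0$. It follows that $Z^{n,r_n}$ satisfies Assumption \ref{ass} (1) for any $r_n\to\infty$.

Now let $\gamma^2C^*\ge2d$ and $\lambda_r=C^*(\lambda+r)$. Keeping only the times before the first jump of $S^r$, we find
\[
\gamma^2\pi g^{n,r}_\lambda\ge2d\,\pi\int_\delta^\infty e^{-\lambda_rs}p^n_s\,ds\qquad\text{for every }\delta>0 .
\]
As $n\to\infty$, the right side converges uniformly to the same expression with $p^\infty_s$. Let $\mu_{r,\delta}$ be the chaos of a Gaussian field with this limiting covariance, and let $\mu^{n,r}$ be the GMC of $Z^{n,r}$. With $Q=[0,1)^d$, (G1) gives
\[
\limsup_{n\to\infty}\ \sup_{\gamma^2C^*\ge2d}\E[\mu^{n,r}(Q)^{1/2}]\le C\,\E[\mu_{r,\delta}(Q)^{1/2}].
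\]
As $\delta\to0$, $\mu_{r,\delta}$ is a martingale approximation of GMC at the critical parameter, without renormalization. It tends to $0$ by Kahane's theorem \cite{K}, so the left side is $0$ for each $r$. If $r_n\to\infty$ slowly enough, then $\mu^{n,r_n}(Q)\to0$ in probability for all $\gamma\ge\sqrt{2d/C^*}$. These variables have mean $1$, so (i) fails. By Theorem \ref{thm:sub}, (iii) fails too. \qed

\appendix

\section{Definition and properties of PCAFs}\label{app:pcaf}

For finite $n$ and a measure $\nu=fm$, we put $A^\nu_t=\int_0^t\bar f(Z^n_s)ds$, where $\bar f$ is the cell average of $f$. For $n=\infty$, let $\nu$ be a Radon measure that charges no polar set. Then $\nu$ is smooth, and the Revuz correspondence \cite[Section 5.1]{FOT} gives a PCAF $A^\nu$, defined for quasi-every starting point. Since $Z^\infty$ has a transition density, the shifted functionals $A^\nu\circ\theta_s$, $s>0$, define a non-atomic random measure $dA^\nu$ on $(0,\infty)$ for every starting point.

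Let $L(\nu)=\int_{(0,\infty)}e^{-qt}dA^\nu_t$ and $\E_m=\int\E^{Z^n}_{z_n}\,dz$. In both cases,
\begin{equation}\label{eq:revuz}
\E^{Z^n}_{z_n}L(\nu)=G^n_q\nu(z),\qquad\E_mL(\nu)=\frac{\|\nu\|}q,\qquad\E_m[L(\nu)^2]=\frac{\langle\nu,G^n_q\nu\rangle}q .
\end{equation}
The first identity is the Revuz formula, and the second follows by integration. The third follows from the Markov property, which gives $\E_m[L(\nu)^2]=2\E_m\int e^{-2qt}G^n_q\nu(Z^n_t)\,dA^\nu_t$. It extends by polarization to differences of finite measures of finite energy.

If $g^\infty_\lambda(x,\cdot)$ is locally $\nu$-integrable, then $A^\nu_t=dA^\nu((0,t])$ is finite and continuous under $\PP^{Z^\infty}_x$. For fixed $x$, this holds almost surely for $\nu=M^\infty$, by Lemma \ref{lem:ac}. For $\gamma<\sqrt{2d}$ the measure $\mu^\infty$ is known to be smooth, and this definition agrees with the PCAF in the strict sense used in \cite{GRV,AK,O}. The next lemma is known in several cases \cite{GRV,RV,O}. We give a proof that covers all of them.

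\begin{lemma}\label{lem:incr}
Suppose that $M^\infty$ almost surely charges no polar set. Then, for each $x$, $A^\infty$ is almost surely strictly increasing and unbounded.
\end{lemma}

\begin{proof}
Let $\sigma=\inf\{t>0:dA^\infty((0,t])>0\}$ and $\phi(z)=\E^{Z^\infty}_ze^{-\sigma}$. The function $\phi$ is $1$-excessive. It does not change if $M^\infty$ is multiplied by a positive continuous function. By \eqref{eq:limits}, shifting $X^\infty$ by $h\in C_c^\infty$ multiplies $M^\infty$ by $e^{\gamma h}$. These shifts are dense in the Cameron--Martin space. So the Gaussian zero--one law \cite[Section 2.5]{Bo} shows that $\phi(z)$ is deterministic for each $z$, and by stationarity its value does not depend on $z$. Thus almost surely $\phi$ is constant almost everywhere, and hence everywhere, since it is excessive.

As $M^\infty\ne0$, the event $\{\sigma<\infty\}$ has positive probability. On this event $\phi(Z^\infty_\sigma)=1$, by the strong Markov property. Hence $\phi\equiv1$. The Markov property at rational times shows that $A^\infty$ is strictly increasing.

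Finally, let $w(z)=\E^{Z^\infty}_z\exp(-A^\infty_\infty)$. The function $1-w$ is bounded and excessive, so it is constant by recurrence. The Markov property gives $w=w\,\E^{Z^\infty}_z\exp(-A^\infty_1)$, and therefore $w=0$.
\end{proof}

\section{Results on Gaussian fields}\label{app:gauss}

Let $X$ be a centred Gaussian field with Cameron--Martin space $H$. For $h\in H$, let $I(h)$ be the Gaussian variable with $\E[I(h)X(z)]=h(z)$. The Cameron--Martin formula reads $\E\Phi(X+h)=\E[\Phi(X)e^{I(h)-\|h\|_H^2/2}]$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cm}
\E\Phi(X+h)\le e^{\|h\|_H^2/2}\,\big(\E\Phi(X)\big)^{1/2}\qquad\text{if }0\le\Phi\le1 .
\end{equation}

In (G1)--(G3), $(X_i)$ is a finite centred Gaussian vector and $a_i\ge0$.
\begin{enumerate}
\item[(G1)] (Kahane \cite{K}.) If $\Phi$ is convex with at most polynomial growth, then $\E\Phi(\sum_ia_ie^{X_i-\E X_i^2/2})$ does not decrease when the covariance matrix is increased entrywise. The reverse holds for concave $\Phi$.
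\item[(G2)] (Pitt \cite{Pi}.) If all covariances are non-negative, then any two bounded coordinatewise increasing functions of $(X_i)$ are non-negatively correlated.
\item[(G3)] (Pr\'ekopa \cite{Pr}.) Marginals of log-concave functions are log-concave. In particular, $(v_i)\mapsto\E\exp(-\sum_ia_ie^{v_i+X_i})$ is log-concave.
\end{enumerate}
We apply these to integrals of measurable fields with bounded variance over bounded sets. This is justified by sampling independent uniform points and using the law of large numbers.
\begin{enumerate}
\item[(G4)] (Shamov \cite[Theorem 25]{S}.) Let $D$ have finite measure. Suppose that Gaussian fields on $D$ are built from one white noise on a Hilbert space $\mathcal H$ through continuous operators $Y_n:\mathcal H\to L^0(D)$, $n\in\N\cup\{\infty\}$. Let $K_n$ be their covariance kernels and $\mu_n$ their subcritical chaoses, with $\E\mu_n=m$. Suppose that $\{\mu_n(D)\}_n$ is uniformly integrable, that $Y_n\xi\to Y_\infty\xi$ in measure for every $\xi\in\mathcal H$, and that $K_n\to K_\infty$ in measure. Then $\langle\mu_n,f\rangle\to\langle\mu_\infty,f\rangle$ in $L^1(\PP)$ for every $f\in L^1(D)$.
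\item[(G5)] (Junnila and Saksman \cite[Theorem 1.1]{JS}.) Let $X_n$ and $\tilde X_n$ be centred Gaussian fields on a compact cube, each H\"older continuous in $L^2(\PP)$, and let $\rho_n$ be finite measures. Suppose that the difference of the covariances is uniformly bounded, and tends to $0$ uniformly on $\{|x-y|>\delta\}$ for each $\delta>0$. If $e^{\tilde X_n-\E\tilde X_n^2/2}\rho_n$ converges in law to an almost surely non-atomic measure, then $e^{X_n-\E X_n^2/2}\rho_n$ converges in law to the same limit.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AK} Andres, S., Kajino, N.: Continuity and estimates of the Liouville heat kernel with applications to spectral dimensions. Probab. Theory Related Fields \textbf{166}, 713--752 (2016)
\bibitem{Bav} Baverez, G.: On Gaussian multiplicative chaos and conformal field theory. PhD thesis, University of Cambridge (2021)
\bibitem{B2} Berestycki, N.: Diffusion in planar Liouville quantum gravity. Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{51}, 947--964 (2015)
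\bibitem{B} Berestycki, N.: An elementary approach to Gaussian multiplicative chaos. Electron. Commun. Probab. \textbf{22}, no. 27 (2017)
\bibitem{BeG} Berestycki, N., Gwynne, E.: Random walks on mated-CRT planar maps and Liouville Brownian motion. Comm. Math. Phys. \textbf{395}, 773--857 (2022)
\bibitem{Bi} Biskup, M.: Extrema of the two-dimensional discrete Gaussian free field. arXiv:1712.09972
\bibitem{Bo} Bogachev, V.I.: Gaussian measures. American Mathematical Society (1998)
\bibitem{CY} Chen, Z.-Q., Yu, Y.: Discrete approximation to time-changed Brownian motions. arXiv:2609.07789
\bibitem{CGL} Cortines, A., Gold, J., Louidor, O.: Dynamical freezing in a spin glass system with logarithmic correlations. arXiv:1711.01360
\bibitem{CHK} Croydon, D., Hambly, B., Kumagai, T.: Time-changes of stochastic processes associated with resistance forms. Electron. J. Probab. \textbf{22}, no. 82 (2017)
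\bibitem{DRSV} Duplantier, B., Rhodes, R., Sheffield, S., Vargas, V.: Renormalization of critical Gaussian multiplicative chaos and KPZ relation. Comm. Math. Phys. \textbf{330}, 283--330 (2014)
\bibitem{FOT} Fukushima, M., Oshima, Y., Takeda, M.: Dirichlet forms and symmetric Markov processes, 2nd ed. De Gruyter (2011)
\bibitem{GRV} Garban, C., Rhodes, R., Vargas, V.: Liouville Brownian motion. Ann. Probab. \textbf{44}, 3076--3110 (2016)
\bibitem{JaS} Jacod, J., Shiryaev, A.N.: Limit theorems for stochastic processes, 2nd ed. Springer (2003)
\bibitem{JS} Junnila, J., Saksman, E.: Uniqueness of critical Gaussian chaos. Electron. J. Probab. \textbf{22} (2017); arXiv:1506.05099
\bibitem{JSW} Junnila, J., Saksman, E., Webb, C.: Decompositions of log-correlated fields with applications. Ann. Appl. Probab. \textbf{29}, 3786--3820 (2019)
\bibitem{K} Kahane, J.-P.: Sur le chaos multiplicatif. Ann. Sci. Math. Qu\'ebec \textbf{9}, 105--150 (1985)
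\bibitem{La} Lacoin, H.: Critical Gaussian multiplicative chaos revisited. arXiv:2209.06683
\bibitem{LL} Lawler, G.F., Limic, V.: Random walk: a modern introduction. Cambridge University Press (2010)
\bibitem{NTTU} Nishimori, Y., Tomisaki, M., Tsuchida, K., Uemura, T.: On a convergence of positive continuous additive functionals in terms of their smooth measures. arXiv:2405.03937
\bibitem{No} Noda, R.: Convergence of space-time occupation measures of stochastic processes and its application to collisions. arXiv:2510.19936
\bibitem{O} Ooi, T.: Convergence of processes time-changed by Gaussian multiplicative chaos. arXiv:2305.00734
\bibitem{O2} Ooi, T.: Homeomorphism of the Revuz correspondence for finite energy integrals. arXiv:2502.01234
\bibitem{Pi} Pitt, L.D.: Positively correlated normal variables are associated. Ann. Probab. \textbf{10}, 496--499 (1982)
\bibitem{Pr} Pr\'ekopa, A.: On logarithmic concave measures and functions. Acta Sci. Math. (Szeged) \textbf{34}, 335--343 (1973)
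\bibitem{RV} Rhodes, R., Vargas, V.: Liouville Brownian motion at criticality. Potential Anal. \textbf{43}, 149--197 (2015)
\bibitem{S} Shamov, A.: On Gaussian multiplicative chaos. J. Funct. Anal. \textbf{270}, 3224--3261 (2016)
\bibitem{W} Whitt, W.: Stochastic-process limits. Springer (2002)
\end{thebibliography}

\end{document}
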